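\documentclass[twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\OO{\mathcal{O}}
\def\Tr{\operatorname{Tr}}
\def\Sn{\operatorname{Sn}}
\def\Spin{\operatorname{Spin}}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title{Stably free modules and parallelizability of affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Spec A$ be a smooth affine quadric $q=1$ of dimension $d\geq 3$ over a perfect field of characteristic not $2$. We determine when $X$ is parallelizable. This happens exactly when $q$ is similar to a Pfister form of dimension $4$ or $8$, or when some $R$-trivial element of $\Spin(q\perp\langle -1\rangle)$ reverses the last basis vector. If $X$ has a rational point, the second condition says that $-1$ is a spinor norm of $q$. We also compute $Um_{d+1}(A)/SL_{d+1}(A)$ when $d$ is odd, and when $d$ is even and $X$ has a rational point. This classifies the stably free modules of top rank on these quadrics. As applications, we give a quadric whose parallelizability is obstructed by $SK_1$ of a biquaternion algebra, and a quadric over $\Q$ which is parallelizable over every completion of $\Q$ but not over $\Q$.
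\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tangent bundle of a sphere is the basic example of a stably free module. By the theorem of Bott, Milnor and Kervaire (\cite{BM}, \cite{Ke}), it is trivial only in dimensions $1$, $3$ and $7$. The same question can be asked for any smooth affine quadric $X=\Spec A$, given by an equation $q=1$ over a field $k$. If $X$ has dimension $d$, we are asking whether the unimodular row $(x_1,\ldots,x_{d+1})$ is the first row of an invertible matrix over $A$. More generally, one would like to know the whole set $Um_{d+1}(A)/SL_{d+1}(A)$.

Building on work of Morel, Fasel identified the group $Um_{d+1}(A)/E_{d+1}(A)$ of a smooth algebra with a cohomology group $H^d(X,G^{d+1})$ (\cite{Fa2}). He used this to treat the real spheres of even dimension and those of dimensions $3$ and $7$. He also pointed out the main difficulty, which is to control the action of $SL_{d+1}(A)$ in odd dimension, where the Euler class gives no information. The remaining real spheres were treated in \cite{DTZ}. Over other fields, Ananyevskiy and Levine decided when a quadric with a rational point carries \emph{one} nowhere vanishing vector field (\cite{AL}). Explicit completions of the coordinate row on some algebraic spheres are given in \cite{Ex}.

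Our first result settles the question of parallelizability. Write $q'=q\perp\langle -1\rangle$ and let $e$ be the last basis vector. Let $\Sn(q)\subset k^\times$ be the group of spinor norms of $q$. We call $q$ a \emph{Hurwitz form} if it is similar to a Pfister form of dimension $4$ or $8$. The following is Theorem \ref{main} below.

\begin{thm*}
Let $k$ be perfect of characteristic not $2$, and let $d\geq 3$. The quadric $X$ is parallelizable if and only if $q$ is a Hurwitz form or some $R$-trivial element of $\Spin(q')(k)$ maps $e$ to $-e$. If $X$ has a rational point, the second condition is equivalent to $-1\in \Sn(q)$.
\end{thm*}

Without a rational point, $R$-equivalence cannot be left out of the statement. In Corollary \ref{albert} we give a quadric over a field containing $\C$ for which the obstruction is the class of $\sqrt{-1}$ in $SK_1$ of a biquaternion algebra.

Next we describe the stably free modules of rank $d$ (Theorems \ref{odd} and \ref{even}). Let $\xi$ be the class of the coordinate row in $H^d(X,K^M_{d+1})$. Let $J(q)$ be the sum of the transfers of the fundamental ideals $I(L)$, where $L$ runs through the finite extensions of $k$ over which $q$ is isotropic.

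\begin{thm*}
If $d\geq 3$ is odd, then $Um_{d+1}(A)/SL_{d+1}(A)$ is isomorphic to $H^d(X,K^M_{d+1})$, unless $q$ is a Hurwitz form, in which case it is the quotient of this group by $\xi$. If $X$ has a rational point, then
$$Um_{d+1}(A)/SL_{d+1}(A)\simeq
\begin{cases}
I(k)/J(q) & \text{if $d\geq 4$ is even,}\\
k^\times/\Sn(q) & \text{if $d\geq 3$ is odd and $q$ is not a Hurwitz form,}\\
k^\times/\pm\Sn(q) & \text{if $q$ is a Hurwitz form.}
\end{cases}$$
\end{thm*}

The main step is to compute the image of the Chern class $c_{d+1}$ on $K_1(X)$ (Theorem \ref{chern}). By Swan's work, $K_1(X)$ is generated by the classes coming from the projective quadric and at most one further class, which is given by Clifford multiplication. We treat the former by computing a characteristic number of the spinor bundles. The latter is a matrix of linear forms, so it defines a map from $X/\pm1$ to a projective linear group, and this forces its Chern class to vanish outside the Hurwitz cases.

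Several ingredients go back to earlier work. The reduction to a characteristic class on a stable group is the strategy of \cite{BM}. The descent to the projective linear group is a version of the classical argument of Stiefel and Hopf; see \cite{Wi} for closely related motivic computations. In Section \ref{pointedsec} we follow the method of \cite{AL}, where the condition $-1\in\Sn(q)$ appears as the criterion for the existence of one vector field in even dimension. The link between zero-cycles and spinor groups is due to Rost and to Chernousov and Merkurjev (\cite{CM}).

Two questions remain open. We do not compute $Um_{d+1}(A)/SL_{d+1}(A)$ when $d$ is even and $X$ has no rational point. We also do not determine the number of independent vector fields on a quadric which is not parallelizable.

\subsection{Conventions}
The field $k$ is perfect of characteristic different from $2$. We fix a nondegenerate quadratic space $(V,q)$ of dimension $n=d+1$, with $d\geq 3$. We put $V'=V\oplus ke$ and $q'(v+ze)=q(v)-z^2$. The projective quadrics of $q'$ and $q$ are denoted by $Q$ and $Q_\infty$, and $X=Q\setminus Q_\infty=\Spec A$. Recall that $Q$ has a rational point if and only if $X$ has one.

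We write $x=(x_1,\ldots,x_n)$ for the coordinate row. The row of partial derivatives of $q$ differs from $x$ by an element of $GL_n(k)$. Thus $X$ is parallelizable if and only if $x$ is completable.

The group $\Sn(q)$ is generated by the products of two nonzero values of $q$. Our reference for quadratic forms is \cite{Lam}. We write $H^{i,j}$ for the motivic cohomology group $H^i(-,\Z(j))$.

\section{Unimodular rows and zero-cycles}

\subsection{Zero-cycles with coefficients}
We use the sheaves $K^M_j$, $I^j$, $W$ and $G^j=K^{MW}_j$, and their Gersten complexes (\cite{Fa1}, \cite[\S 3]{Fa2}). For a field $F\supset k$, the group $G^1(F)$ is the fibre product of $F^\times$ and $I(F)$ over $F^\times/F^{\times2}$. We put $[u]=(u,\langle -1,u\rangle)$ for $u\in F^\times$.

Let $Z$ be a smooth $F$-variety of dimension $m$, with canonical bundle $\omega$. We set
$$A_0(Z,G^1)=H^m(Z,G^{m+1},\omega),\qquad A_0(Z,I)=H^m(Z,I^{m+1},\omega),$$
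$$A_0(Z,I^0)=H^m(Z,I^m,\omega),\qquad A_0(Z,W)=H^m(Z,W,\omega),$$
and $A_0(Z,K^M_1)=H^m(Z,K^M_{m+1})$. We also write $M(Z)$ for this last group. It is equal to $H^{2m+1,m+1}(Z)$, and its quotient by $2$ is $H^{2m+1,m+1}(Z,\Z/2)$.

If $\Lambda$ is any of these five coefficients, then $A_0(Z,\Lambda)$ is generated by the groups $\Lambda(F(y))$ at the closed points $y$, with $I^0(F(y))=W(F(y))$. These groups are covariant for proper morphisms. For proper $Z$ we get a transfer $\Tr:A_0(Z,\Lambda)\to\Lambda(F)$. At a separable point it is given by the norm and by the Scharlau transfer along the trace. It is an isomorphism for $Z=\P^1_F$. Finally, there is an exact sequence
\begin{equation}\label{loc}
A_0(Q_{\infty,F},\Lambda)\longrightarrow A_0(Q_F,\Lambda)\longrightarrow A_0(X_F,\Lambda)\longrightarrow 0.
\end{equation}

\subsection{The orbit sets}
We trivialize the canonical bundle of $X$ by $\Omega=dx_1\wedge\cdots\wedge dx_n/dq$. The following result is \cite[Theorems 2.5 and 4.9]{Fa2}; see also \cite{vdK}.

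\begin{thm}[van der Kallen, Morel, Fasel]\label{fasel}
Pulling back the generator of $H^d(\A^n\setminus\{0\},G^n)$ gives an isomorphism of groups
$$\phi:Um_n(A)/E_n(A)\longrightarrow A_0(X,G^1).$$
The map $\rho:SL_n(A)\to A_0(X,G^1)$ given by the first row is a homomorphism, and $Um_n(A)/SL_n(A)$ is its cokernel.
\end{thm}

The map $\phi$ is defined over any extension of $k$, and also in families. It has the following description (\cite[\S 4.1]{Fa2}). Suppose that $a_2,\ldots,a_n$ define a finite \'etale subscheme $Z\subset X$, and that $da_2\wedge\cdots\wedge da_n=j\,\Omega$ along $Z$. Then, up to a universal sign which we absorb in $\Omega$,
\begin{equation}\label{cycle}
\phi(a_1,\ldots,a_n)=\sum_{y\in Z}\langle j(y)\rangle[a_1(y)].
\end{equation}
A constant matrix $g$ acts on $\phi(a)$ through multiplication by $\langle\det g\rangle$. We denote by $\xi$ the image of $\phi(x)$ in $M(X)$.

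The set $Um_n(A)/SL_n(A)$ classifies the stably free modules of rank $d$ endowed with a trivialization of their determinant. To forget the trivialization, one divides by the action of $A^\times=k^\times$ through the forms $\langle u\rangle$. This action is trivial on $M(X)$.

\begin{lem}\label{eta}
If $d$ is odd, the image of $\rho$ contains the kernel of $A_0(X,G^1)\to M(X)$. If $d$ is even, the image of $\phi(a)$ in $A_0(X,W)$ is the image of the Euler class of $\ker a$. In particular, it vanishes if $a$ is completable.
\end{lem}

\begin{proof}
For $m$ even, the composite of $\A^1$-homotopy sheaves
$$K^{MW}_{m+1}=\pi_m(\A^{m+1}\setminus\{0\})\longrightarrow\pi_{m-1}(SL_m)\longrightarrow\pi_{m-1}(\A^m\setminus\{0\})=K^{MW}_m$$
is multiplication by $\eta$ (\cite[Lemma 3.5]{AF}). This composite is also the Euler class of the universal stably free module of rank $m$ on $\A^{m+1}\setminus\{0\}$. Taking $m=d$ gives the second assertion.

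For the first one, take $m=n$ and consider the maps of motivic spaces
$$\Omega(\A^{n+1}\setminus\{0\})\longrightarrow SL_n\longrightarrow\A^n\setminus\{0\}.$$
The outer spaces are $(d-1)$-connected and $X$ has dimension $d$. On homotopy classes of maps from $X$, the composite therefore induces $\eta:H^d(X,K^{MW}_{n+1})\to H^d(X,K^{MW}_n)$. Its image is the image of $H^d(X,I^{n+1})$, which is the kernel of the map to $M(X)$. We conclude because every homotopy class $X\to SL_n$ is represented by a matrix (\cite{Mo}, \cite{AHW}).
\end{proof}

\subsection{The Chern class}
For any smooth $Z$, the universal Chern class defines a natural homomorphism
$$c_n:K_1(Z)\longrightarrow H^{2n-1,n}(Z)$$
(\cite{Pu}). On matrices of size $N$, it is induced by the looping of $c_n\in H^{2n,n}(BGL_N)$. We need two standard properties.

The generator of $H^{2n-1,n}(\A^n\setminus\{0\})$ transgresses to $c_n$ in the fibration $BGL_{n-1}\to BGL_n$. Hence:
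\begin{itemize}
\item[(C1)] For $g\in GL_n(A)$, the class $c_n(g)\in M(X)$ is, up to sign, the class of the first row of $g$. The same holds for its first column.
\end{itemize}

Let $u$ be a unit on $Z$ and let $\beta$ be a vector bundle. We write $u\cdot\beta\in K_1(Z)$ for the class of multiplication by $u$ on $\beta$, and $s_d(\beta)\in CH^d(Z)$ for the sum of the $d$-th powers of the Chern roots. If $\beta$ is a line bundle, the total Chern class of $u\cdot\beta$ is $1+\{u\}/(1+c_1(\beta))$. The splitting principle then gives:
\begin{itemize}
\item[(C2)] $c_n(u\cdot\beta)=\pm\{u\}\,s_d(\beta)$.
\end{itemize}

\section{The top cohomology of a quadric}

\subsection{Cycles of even degree}
Put $Y=\P(V)\setminus Q_\infty$. The projection $p:X\to Y$ is the quotient by the antipodal involution, and it is \'etale of degree $2$.

\begin{lem}\label{evendeg}
Let $L/k$ be finite. A zero-cycle of even degree on $Q_L$ restricts to $0$ in $CH_0(X_L)$. If $q_L$ is isotropic, then $CH_0(X_L)=0$. Moreover $2M(X)=0$, and $p^*:M(Y)\to M(X)$ is zero.
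\end{lem}

\begin{proof}
The degree is injective on $CH_0(Q_L)$ by \cite{Sw2}. The quadric $Q_{\infty,L}$ carries a zero-cycle of degree $2$, and one of degree $1$ if $q_L$ is isotropic. This proves the first two assertions.

The group $M(Y)$ is generated by the transfers of the elements $u\cdot[y]$, with $L/k$ finite, $u\in L^\times$ and $y\in Y(L)$. The map $p^*$ commutes with transfers, and $p^*[y]$ has degree $2$. Hence $p^*=0$. The same argument, applied to $2[y]$ for $y\in X(L)$, shows that $2M(X)=0$.
\end{proof}

\subsection{Quadrics with a rational point}\label{pointedsec}

\begin{lem}\label{isotropic}
If $Q$ has an $F$-rational point, then $\Tr:A_0(Q_F,\Lambda)\to\Lambda(F)$ is an isomorphism. Consequently
$$A_0(X_F,\Lambda)\simeq\Lambda(F)/\Tr A_0(Q_{\infty,F},\Lambda).$$
\end{lem}

\begin{proof}
Let $y_0\in Q(F)$. It suffices to move any class supported at a closed point $y$ to $y_0$. Such a class is a transfer from $F(y)$, so we may assume that $y$ is rational. Then $y$ and $y_0$ lie on a line or on a smooth conic contained in $Q_F$, and we use the case of $\P^1$. The second assertion follows from (\ref{loc}).
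\end{proof}

We put $J(q_F)=\Tr A_0(Q_{\infty,F},I)$. This is an ideal of $W(F)$ contained in $I(F)$, and for $F=k$ it is the ideal $J(q)$ of the introduction.

We will use two computations of transfers. Let $L=F[y]/(f)$ with $f$ separable of degree $2m$. By Euler's formulas, $1,y,\ldots,y^{m-1}$ span a totally isotropic subspace for the form $\Tr(uv/f'(y))$. Thus
\begin{equation}\label{tr0}
\Tr\langle f'(y)\rangle=0.
\end{equation}
If $f=ay^2+by+c$ with $ac\neq0$, the Gram matrix of $\Tr(uvy/f'(y))$ in the basis $1,y$ has first entry $1/a$ and determinant $-c/a^3$. Thus
\begin{equation}\label{tr1}
\Tr\langle yf'(y)\rangle=\langle a,-c\rangle.
\end{equation}

\begin{lem}\label{norms}
Let $F$ be an extension of $k$.
\begin{enumerate}
\item If $s\in\Sn(q_F)$, then $\langle1,-s\rangle\in J(q_F)$.
\item If $s\in F^\times$, then $(s^2,0)\in\Tr A_0(Q_{\infty,F},G^1)$.
\item $\Tr M(Q_\infty)=\Sn(q)$.
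\item If $q$ is anisotropic, then $\Tr A_0(Q_\infty,W)=J(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three assertions are clear for an isotropic form, so we assume that the form is anisotropic. Two independent vectors $v,v'$ define a closed point of $Q_{\infty,F}$ with residue field $F[y]/(f)$, where $f(y)=q(v'+yv)$. By (\ref{tr0}) and (\ref{tr1}), the transfer of $\langle f'(y)\rangle\langle-1,y\rangle$ is $\langle q(v),-q(v')\rangle$. Since
$$\langle1,-ss'\rangle=\langle1,-s\rangle+\langle s\rangle\langle1,-s'\rangle,$$
this proves (1). By (\ref{tr0}), the transfer of $\langle f'(y)\rangle[s]$ is $(s^2,0)$, which proves (2).

The norm of $y$ is $q(v')/q(v)$, and squares are norms. Hence $\Sn(q)\subset\Tr M(Q_\infty)$. Conversely, if $q_L$ is isotropic, every element of $L^\times$ is a product of two values of $q_L$. Its norm lies in $\Sn(q)$ by Knebusch's norm principle. This proves (3).

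By Springer's theorem, every residue field $L$ of a closed point of $Q_\infty$ has even degree. Formula (\ref{tr0}) provides a form of rank one over $L$ with trivial transfer, so $\Tr W(L)=\Tr I(L)$. This proves (4).
\end{proof}

\begin{prop}\label{top}
The map $A_0(X,G^1)\to A_0(X,I)$ is an isomorphism. If $X$ has a rational point, then
$$A_0(X,I)\simeq I(k)/J(q)\qquad\text{and}\qquad M(X)\simeq k^\times/\Sn(q).$$
In that case $\phi(x)$ corresponds to $\langle u\rangle\langle1,1\rangle$ for some $u\in k^\times$, and $\xi$ corresponds to $-1$.
\end{prop}

\begin{proof}
The first map is surjective, and its kernel is generated by the elements $(s^2,0)$ at the closed points $y$. Such an element is the transfer of an element of the same form supported at a rational point of $X_{k(y)}$. The latter is zero by Lemma \ref{isotropic} and Lemma \ref{norms}(2).

If $X$ has a rational point, the two isomorphisms follow from the same lemmas. We can choose coordinates such that $q=x_1^2+q_0(x_2,\ldots,x_n)$. Then $x_2,\ldots,x_n$ vanish at two rational points, where $x_1$ takes the values $1$ and $-1$. Formula (\ref{cycle}) gives the last assertion.
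\end{proof}

\section{The Chern class on $K_1(X)$}

We recall Swan's theorem (\cite{Sw1}). Let $Z$ be the smooth projective quadric of dimension $m$ defined by a form $f$. Then
$$K_i(Z)\simeq K_i(k)^m\oplus K_i(C_0(f)).$$
The first summands are given by $m$ consecutive line bundles $\OO(j)$. The last one is given by a vector bundle $\mathcal U$ with an action of the even Clifford algebra, which is a cokernel in the periodic complex defined by Clifford multiplication. Over $\overline k$, and up to a twist, $\mathcal U$ is a direct sum of spinor bundles.

\subsection{The classes coming from $Q$}

\begin{lem}\label{spinor}
Let $S$ be a spinor bundle on $Q_{\overline k}$. The degree of $s_d(S)$ is even if $d\geq4$.
\end{lem}

\begin{proof}
Clifford multiplication gives an exact sequence
$$0\longrightarrow S'\longrightarrow\OO^r\longrightarrow S(1)\longrightarrow0,\qquad r=2^{\lfloor n/2\rfloor},$$
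where $S'=S$ if $d$ is odd, and $S'$ is the other spinor bundle if $d$ is even (\cite{Sw1}, \cite{Ot}). Let $h$ be the hyperplane class, so that $\deg h^d=2$. Write $2/(1+e^t)=\sum E_jt^j/j!$.

If $d$ is odd, then $ch(S)=r/(1+e^h)$. With $B_n$ the Bernoulli number, we get
$$\deg s_d(S)=rE_d=-2^{n/2}\,(2^n-1)\,\frac{2B_n}{n}.$$
By von Staudt's theorem, $2B_n$ is a $2$-adic unit. The $2$-adic valuation of the degree is therefore $n/2-v_2(n)$, which is positive for $n\geq6$.

If $d$ is even, then $ch(S)+ch(S')=2r/(1+e^h)$ and $E_d=0$. So the degrees of $s_d(S)$ and $s_d(S')$ are opposite. They are also equal, since a reflection exchanges $S$ and $S'$. Hence they vanish.
\end{proof}

\begin{prop}\label{fromQ}
The homomorphism $c_n$ vanishes on the image of $K_1(Q)\to K_1(X)$.
\end{prop}

\begin{proof}
The line bundles $\OO(j)$ are trivial on $X$, so the summands $K_1(k)$ are killed by (C2). The summand $K_1(C_0(q'))$ is generated by the units $u$ of the division algebras $D$ underlying the simple factors of $C_0(q')$. Such a unit corresponds to an automorphism of a direct summand of $\mathcal U$. Put $L=k(u)\subset D$. The summand is the direct image of a vector bundle $\beta$ on $Q_L$, and the class to be considered is $\Tr_{L/k}(u\cdot\beta)$.

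We claim that $s_d(\beta)=0$ in $CH_0(X_L)$. After a twist, which does not change its restriction to $X_L$, the bundle $\beta$ is geometrically a sum of spinor bundles. If $d\geq4$, the claim follows from Lemmas \ref{spinor} and \ref{evendeg}. If $d=3$, then $D$ is central over $k$ and $\beta$ is geometrically a sum of $\deg D/[L:k]$ copies of $S$. If this number is even, we conclude as before. Otherwise it is $1$, and $L$ splits $C_0(q')$. Then the five-dimensional form $q'_L$ has Witt index $2$, so $q_L$ is isotropic and $CH_0(X_L)=0$. This proves the claim.

We may assume that $u\neq1$. Put $f=1+t(u-1)\in L[t]$. The norm of $f$ vanishes at a single closed point $P$ of $\A^1_k$, whose residue field is $L$. Let $U=\A^1_k\setminus\{P\}$ and consider
$$\theta=c_n\big(\Tr_{L/k}(f\cdot\beta)\big)\in H^{2n-1,n}(X\times U).$$
Its residue at $P$ lies in $CH^d(X_L)$. We can compute it after the \'etale base change to $L$, at the rational point $f=0$. Write $L\otimes_kL=L\times L'$. The class $\Tr_{L/k}(f\cdot\beta)$ becomes the sum of $f\cdot\beta$ and of a term coming from $L'$. The second term is defined at the point $f=0$, because $u$ generates $L$. By (C2), the residue is $\pm s_d(\beta)=0$.

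Thus $\theta$ extends to $X\times\A^1$, and it is constant by homotopy invariance. It vanishes at $t=0$. At $t=1$, it is $c_n(\Tr_{L/k}(u\cdot\beta))$.
\end{proof}

\subsection{Matrices of linear forms}

\begin{prop}\label{linear}
Let $\gamma\in GL_N(A)$ be a matrix whose entries are linear forms in $x_1,\ldots,x_n$. If $\binom Nn$ is even, then $c_n(\gamma)=0$.
\end{prop}

\begin{proof}
Consider the fibre sequence of simplicial Nisnevich sheaves
$$GL_N\longrightarrow PGL_N\longrightarrow B\G_m\longrightarrow BGL_N$$
associated with the scalar matrices. Let $K$ be the Eilenberg--MacLane space representing $H^{2n,n}(-,\Z/2)$. The class $c_n$ pulls back to $\binom Nn c_1^n$ on $B\G_m$, so the composite $B\G_m\to BGL_N\to K$ is null. A pointed null-homotopy induces a map from the homotopy fibre $PGL_N$ to $\Omega K$. Its restriction to $GL_N=\Omega BGL_N$ is the looping of $c_n$. In other words, $c_n\in H^{2n-1,n}(GL_N,\Z/2)$ comes from $PGL_N$.

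Since $\gamma(-x)=-\gamma(x)$, the composite $X\to GL_N\to PGL_N$ factors through $p:X\to Y$. Hence the class of $c_n(\gamma)$ in $M(X)/2$ lies in the image of $p^*$. Lemma \ref{evendeg} concludes the proof.
\end{proof}

\subsection{The Clifford matrix}
Suppose for the moment that $n$ is even and that $q$ has trivial discriminant. Then $C_0(q)=C^+\times C^-$. A simple module over the Clifford algebra $C(q)$ decomposes as $M^+\oplus M^-$, where $M^\pm$ is a simple $C^\pm$-module of dimension
$$N=2^{n/2-1}\operatorname{ind}C(q).$$
This number is a power of $2$. Multiplication by $x$ is an isomorphism $M^+\otimes A\to M^-\otimes A$. Choosing bases, we obtain a matrix of linear forms $\gamma\in GL_N(A)$.

\begin{lem}\label{generators}
If $n$ is even and $q$ has trivial discriminant, then $K_1(X)$ is generated by $\gamma$ and the image of $K_1(Q)$. Otherwise $K_1(Q)\to K_1(X)$ is surjective.
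\end{lem}

\begin{proof}
We use the localization sequence
$$K_1(Q)\longrightarrow K_1(X)\stackrel{\partial}{\longrightarrow}K_0(Q_\infty)\stackrel{i_*}{\longrightarrow}K_0(Q).$$
By Swan's theorem, $K_0(Q_\infty)$ is free and injects into $K_0(Q_{\infty,\overline k})$. Comparing with rational Chow groups, we see that over $\overline k$ the kernel of $i_*$ has rank $0$ if $n$ is odd, and rank $1$ if $n$ is even.

Suppose that $n$ is even and that the discriminant is trivial. On $Q_\infty$, let $\mathcal A^\pm$ be the cokernel of $x:M^\mp\otimes\OO(-1)\to M^\pm\otimes\OO$. These are vector bundles of rank $N/2$, and there are exact sequences
$$0\longrightarrow\mathcal A^\mp(-1)\longrightarrow M^\pm\otimes\OO\longrightarrow\mathcal A^\pm\longrightarrow0.$$
They show that $\delta=[\mathcal A^+(j)]-[\mathcal A^-(j)]$ does not depend on $j$. By Swan's theorem, $\delta$ is the difference of two elements of a basis of $K_0(Q_\infty)$. So it is primitive.

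Let $\mathcal C$ be the cokernel of $x:M^+\otimes\OO_Q(-1)\to M^-\otimes\OO_Q$. It is killed by $q(x)=z^2$, and $\mathcal C/z\mathcal C=\mathcal A^-$. The determinant of this map is a constant multiple of $z^N$, so $\mathcal C$ has length $N$ at the generic point of $Q_\infty$. The surjection $\mathcal A^-(-1)\to z\mathcal C$ is therefore generically an isomorphism, hence an isomorphism. Since $\gamma=x/z$, we get
$$\pm\partial\gamma=[\mathcal A^-]+[\mathcal A^-(-1)]-N[\OO_{Q_\infty}]=-\delta.$$
Thus $\partial\gamma$ generates the kernel of $i_*$.

If $n$ is even and the discriminant is not trivial, we apply this over the discriminant extension. Its Galois group sends $\delta$ to $-\delta$, so $i_*$ is injective over $k$.
\end{proof}

\begin{thm}\label{chern}
If $q$ is not a Hurwitz form, then $c_n:K_1(X)\to M(X)$ is zero. If $q$ is a Hurwitz form, then $x$ is completable and the image of $c_n$ is generated by $\xi$.
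\end{thm}

\begin{proof}
If $q$ is isotropic, then $A_0(X,G^1)=0$ by Proposition \ref{top}. In that case $M(X)=0$, and $x$ is completable by Theorem \ref{fasel}.

Assume that $q$ is anisotropic. By Proposition \ref{fromQ} and Lemma \ref{generators}, we only have to consider $c_n(\gamma)$, when $\gamma$ is defined. Since $N$ is a power of $2$, the integer $\binom Nn$ is even unless $N=n$. By Proposition \ref{linear}, we are left with the case $N=n$.

This equality means that $(n,\operatorname{ind}C(q))$ is $(4,2)$ or $(8,1)$. Among anisotropic forms of trivial discriminant, these are exactly the Hurwitz forms. The first column of $\gamma$ is then a linear map $V\to M^-$, $v\mapsto vm$, with $m\neq0$. It is injective since $v(vm)=q(v)m$, so it is bijective. Hence $x$ is completable, and $c_n(\gamma)=\xi$ by (C1).
\end{proof}

\section{Stably free modules}

\begin{thm}\label{odd}
Suppose that $d$ is odd. Then $Um_{d+1}(A)/SL_{d+1}(A)$ is the set of isomorphism classes of stably free $A$-modules of rank $d$. It is isomorphic to $M(X)$ if $q$ is not a Hurwitz form, and to $M(X)/\langle\xi\rangle$ otherwise. If $X$ has a rational point, these groups are $k^\times/\Sn(q)$ and $k^\times/\pm\Sn(q)$ respectively.
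\end{thm}

\begin{proof}
By Theorem \ref{fasel}, Lemma \ref{eta} and (C1), the orbit set is $M(X)/c_n(SL_n(A))$. Theorem \ref{chern} computes this quotient, and Proposition \ref{top} gives the last assertion. The group $A^\times$ acts trivially on $M(X)$, so the orbits are the isomorphism classes.
\end{proof}

\begin{rem}
If $q=x_1^2+q_0(x_2,\ldots,x_n)$, the module corresponding to $u\in k^\times$ is the kernel of the row
$$\big(1+\tfrac12(u-1)(1+x_1),\,x_2,\ldots,x_n\big).$$
\end{rem}

\begin{thm}\label{even}
Suppose that $d$ is even and that $X$ has a rational point. Then
$$Um_{d+1}(A)/E_{d+1}(A)=Um_{d+1}(A)/SL_{d+1}(A)\simeq I(k)/J(q),$$
and the orbits are separated by the Euler class. In particular, a stably free module of rank $d$ which has a free summand of rank one is free.
\end{thm}

\begin{proof}
By Theorem \ref{fasel} and Proposition \ref{top}, the first group is $I(k)/J(q)$. It is zero if $q$ is isotropic. Otherwise, $A_0(X,W)=W(k)/J(q)$ by Lemma \ref{isotropic} and Lemma \ref{norms}(4). So $A_0(X,G^1)\to A_0(X,W)$ is injective, and Lemma \ref{eta} gives the result.
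\end{proof}

\begin{rem}
For the real spheres, we have $\Sn(q)=\R_{>0}$ and $J(q)=0$. We recover the groups found in \cite{Fa2} and \cite{DTZ}: they are $\Z$ in even dimension, $0$ in dimensions $3$ and $7$, and $\Z/2$ in the other odd dimensions.
\end{rem}

\section{Parallelizable quadrics}

\subsection{Spinor groups}
Let $f$ be a nondegenerate form of dimension at least $3$, with projective quadric $Z$, and let $\Gamma^+(f)$ be the group of $k$-points of its even Clifford group. An element $r\in\Spin(f)(k)$ is \emph{$R$-trivial} if there is an $r(t)\in\Spin(f)(k(t))$, defined at $0$ and $1$, such that $r(0)=1$ and $r(1)=r$. These elements form a subgroup $R\Spin(f)$.

A nondegenerate plane $P$ cuts out a subscheme $\Spec C_0(P)$ of $Z$. This gives a homomorphism $C_0(P)^\times\to M(Z)$. The subgroups $C_0(P)^\times$ generate $\Gamma^+(f)$. We will use the following result (\cite{CM}).

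\begin{thm}[Rost, Chernousov--Merkurjev]\label{cm}
These maps extend to a surjective homomorphism $\Gamma^+(f)\to M(Z)$ with kernel $R\Spin(f)$.
\end{thm}

\begin{cor}\label{xi}
We have $M(X)\simeq\Gamma^+(q')/R\Spin(q')\,\Gamma^+(q)$. The class $\xi$ vanishes if and only if some element of $R\Spin(q')$ maps $e$ to $-e$.
\end{cor}

\begin{proof}
The isomorphism follows from (\ref{loc}) and from Theorem \ref{cm}, applied to $q$ and $q'$. Choose an orthogonal basis of $V$, with first vector $v$, and put $a=q(v)$. By (\ref{cycle}), the class $\xi$ is represented by the unit $x_1$ on the subscheme $ax_1^2=1$ cut out by the plane $kv\oplus ke$. Since $(ve)^2=a$, this unit corresponds to a scalar multiple of $ve$. Scalars belong to $\Gamma^+(q)$, so $\xi$ is the class of $ve$. Finally, the coset $ve\,\Gamma^+(q)$ is the set of elements of $\Gamma^+(q')$ which map $e$ to $-e$.
\end{proof}

\subsection{A homotopy of unimodular rows}
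We now show that the vanishing of $\xi$ implies that of the finer class $\phi(x)$.

\begin{prop}\label{homotopy}
Suppose that $q'$ is anisotropic and that some $r\in R\Spin(q')$ maps $e$ to $-e$. Then $\phi(x)=0$.
\end{prop}

\begin{proof}
Put $K=k(t)$, so that $q'_K$ is anisotropic. Choose $r(t)\in\Spin(q')(K)$ joining $1$ to $r$. The vector $r(t)(e)-e$ is not zero. Let $u\in V'\otimes k[t]$ be a multiple of it with coprime coordinates. The reflection $\tau_u$ maps $e$ to $r(t)(e)$.

The isometry $\tau_ur(t)$ fixes $e$ and has determinant $-1$, so it is a product of an odd number of reflections of $V_K$. The spinor norm of $r(t)$ is trivial. For any nonzero $v\in V$, we therefore have
\begin{equation}\label{sn}
q'(u)\,q(v)\in\Sn(q_K).
\end{equation}
Let $U\subset\A^1_k$ be the open set where $q'(u)\neq0$. It contains $0$ and $1$, because $q'$ is anisotropic. Specializing, we get $\tau_{u(0)}(e)=e$ and $\tau_{u(1)}(e)=-e$. This means that $u(0)\in V$ and $u(1)\in ke$.

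Choose a basis of the free $k[t]$-module $(V'\otimes k[t])/k[t]u$. The coordinates of the image of the vector $x+e$ form a row $a(t)$ of length $n$ over $A[t]$. This row is unimodular on $X\times U$, since $x+e$ is isotropic and $u$ is not. Let
$$\alpha\in H^d(X\times U,I^{d+1})$$
be its class. At $t=0$, the linear form $z$ vanishes on $u(0)$. So $1$ is a $k$-linear combination of the entries of $a(0)$, and $\alpha(0)=0$. At $t=1$, the row $a(1)$ differs from $x$ by an element of $GL_n(k)$.

By Proposition \ref{top} and homotopy invariance, it now suffices to show that $\alpha$ extends to $X\times\A^1$. Let $P$ be a closed point of $\A^1_k\setminus U$, with residue field $F$. We have to show that the residue $\partial_P\alpha\in A_0(X_F,I^0)$ vanishes. It only depends on the restriction $\alpha_K\in A_0(X_K,I)$.

Over $K$, the vector $u$ is proportional to $w+e$ for some $w\in V_K$. So $a(t)$ differs from the row $x-w$ by an element of $GL_n(K)$. Choose affine coordinates $y_1,\ldots,y_n$ on $V_K$, centered at $w$, such that $w+yv$ has coordinates $(y,0,\ldots,0)$. This line meets $X_K$ in $\Spec K[y]/(f)$, where
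$$f(y)=q(w+yv)-1.$$
The polynomial $f$ is irreducible, with leading coefficient $q(v)$ and constant coefficient $q'(w+e)$. By (\ref{cycle}), the class $\alpha_K$ is represented at this point by $\langle cf'(y)\rangle\langle-1,y\rangle$, for some $c\in K^\times$. By (\ref{tr0}) and (\ref{tr1}), the transfer of this cycle is
$$\langle c\rangle\langle q(v),-q'(u)\rangle.$$
This form belongs to $J(q_K)$ by (\ref{sn}) and Lemma \ref{norms}(1). Subtracting a cycle supported on $Q_{\infty,K}$, we obtain a lift $\tilde\alpha\in A_0(Q_K,I)$ of $\alpha_K$ such that $\Tr\tilde\alpha=0$.

The push-forward along $Q\times\A^1\to\A^1$ commutes with residues. So the element $\partial_P\tilde\alpha\in A_0(Q_F,I^0)$ has trivial transfer. But $u(P)$ defines an $F$-rational point of $Q$, and Lemma \ref{isotropic} gives $\partial_P\tilde\alpha=0$. Restricting to $X_F$, we get $\partial_P\alpha=0$.
\end{proof}

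\subsection{The criterion}

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item The row $x$ is the first row of a matrix in $E_{d+1}(A)$.
\item The class $\xi\in H^d(X,K^M_{d+1})$ is zero.
\item Some $R$-trivial element of $\Spin(q')(k)$ maps $e$ to $-e$.
\end{enumerate}
If $X$ has a rational point, they are equivalent to $-1\in\Sn(q)$. The quadric $X$ is parallelizable if and only if these conditions hold or $q$ is a Hurwitz form.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Corollary \ref{xi}. By Theorem \ref{fasel}, condition (1) means that $\phi(x)=0$.

If $X$ has no rational point, (3) implies (1) by Proposition \ref{homotopy}. If $X$ has a rational point, Proposition \ref{top} shows that (2) means $-1\in\Sn(q)$. In that case $\langle1,1\rangle\in J(q)$ by Lemma \ref{norms}(1), so $\phi(x)=0$ by Proposition \ref{top} again.

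If (1) holds, or if $q$ is a Hurwitz form, then $x$ is completable (Theorem \ref{chern}). Conversely, if $x$ is completable, then $\xi$ lies in the image of $c_n$ by (C1). By Theorem \ref{chern}, either $\xi=0$ or $q$ is a Hurwitz form.
\end{proof}

\begin{cor}
Let $k$ be a number field, and suppose that $X$ has a rational point. Then $X$ is parallelizable if and only if $q$ is a Hurwitz form or $q$ is indefinite at every real place. In particular, the quadric
$$x_1^2+x_2^2+x_3^2+2x_4^2=1$$
is parallelizable over $\R$ and over every $\Q_p$, but not over $\Q$.
\end{cor}

\begin{proof}
For a form of dimension at least $3$ over a number field, the spinor norms are the elements which are positive at the real places where the form is definite. Over a $p$-adic field, every nonzero element is a spinor norm (\cite[101:8 and 91:6]{OM}). The form $\langle1,1,1,2\rangle$ is a Hurwitz form over $\R$. It is not one over $\Q$, since its determinant is not a square. We conclude by Theorem \ref{main}.
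\end{proof}

Our last example shows that spinor norms are not enough in general.

\begin{cor}\label{albert}
Let $k=\C((t_1))((t_2))((t_3))((t_4))$, and let $X$ be the quadric
$$t_1x_1^2+t_2x_2^2+t_1t_2x_3^2+t_3x_4^2+t_4x_5^2=t_3t_4.$$
Then $\Spin(q')(k)$ contains an element mapping $e$ to $-e$, but $X$ is not parallelizable.
\end{cor}

\begin{proof}
The form $q'$ is similar to the Albert form of the division algebra $B=(t_1,t_2)\otimes(t_3,t_4)$. Hence $\Spin(q')=SL_1(B)$. The central element $i=\sqrt{-1}$ acts on $V'$ by $-1$, so it maps $e$ to $-e$.

Any other element with this property is the product of $i$ with an element of $\Spin(q)(k)$. The group $\Spin(q)$ is a form of $Sp_4$. It is rational by the Cayley transform, so its points are $R$-trivial. By Theorem \ref{main}, it is therefore enough to show that $i$ is not $R$-trivial.

By a theorem of Voskresenski\u{\i} (\cite[\S 18]{Vo}), the group of $R$-trivial elements of $SL_1(B)$ is $[B^\times,B^\times]$. Every element of $B^\times$ has a leading term, which is a complex multiple of a monomial in the four standard generators, and leading terms are multiplicative. These monomials commute up to sign. So every product of commutators has leading term $\pm1$, and $i\notin[B^\times,B^\times]$.
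\end{proof}

\end{document}
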